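\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Negative Lichnerowicz eigenvalues of homogeneous Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that the Lichnerowicz Laplacian of a compact homogeneous Einstein
manifold has no lower bound in terms of the Einstein constant alone. In
fact, on flag manifolds of the unitary groups, the ratios of its eigenvalues
to the Einstein constant are dense in the negative half-line. The proof
consists of an inductive construction which amplifies a negative
eigenvalue, and an explicit example from which the induction starts.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a compact Einstein manifold with $\mathrm{Ric}=\lambda g$ and
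$\lambda>0$. The second variation of the Einstein--Hilbert functional on
transverse traceless tensors is governed by $2\lambda-\Delta_L$, where
$\Delta_L$ is the Lichnerowicz Laplacian. Eigenvalues of $\Delta_L/\lambda$
below $2$ therefore make $g$ unstable, and the lowest one measures the
strength of the instability. We refer to Besse~\cite{Besse} and
Schwahn--Semmelmann~\cite{SS} for background.

In the classical families this instability is limited, because
$\Delta_L\geqslant0$. This holds on compact symmetric spaces, where
$\Delta_L$ is a Casimir operator (Koiso~\cite{Koiso}), and on
K\"ahler--Einstein manifolds with $\lambda>0$ (see~\cite[Chapter 12]{Besse}).
It also holds on the invariant tensors of a naturally reductive space
(Lauret~\cite{Lauret}). Among inhomogeneous metrics, Gibbons, Hartnoll and
Pope~\cite{GHP} found negative eigenvalues for the metrics of
B\"ohm~\cite{Bohm}; see also Verger~\cite{Verger}. The metrics of B\"ohm come
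in sequences along which the curvature blows up.

Homogeneous Einstein metrics cannot degenerate like this in a fixed
dimension $d$. By B\"ohm, Lafuente and Simon~\cite{BLS} they satisfy
$|\mathrm{Rm}|\leqslant C(d)|\mathrm{Ric}|$, so $\Delta_L/\lambda$ is bounded
below in terms of $d$. Lauret and Will~\cite{LW} expressed $\Delta_L$ on
invariant tensors through the structure constants, and computed its spectrum
on most generalised Wallach spaces and on flag manifolds with $b_2=1$. This
leaves the question of whether $\Delta_L/\lambda$ has a lower bound valid for
all compact homogeneous Einstein manifolds. To our knowledge it has not been
answered. We show that there is no such bound, even on the flag manifolds
\[ M=U(n)/(U(n_1)\times\dots\times U(n_k)),\qquad n=n_1+\dots+n_k. \]

\begin{thm}\label{thm:main}
Let $U\subset(-\infty,0)$ be a non-empty open interval and let
$N\geqslant1$. There is a flag manifold $M$ with a $U(n)$-invariant Einstein
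metric such that $\Delta_L/\lambda$, acting on invariant transverse traceless
tensors, has at least $N$ eigenvalues in $U$, counted with multiplicity.
\end{thm}

The proof also shows that $k=N+O(\log C)$ blocks are enough to obtain $N$
eigenvalues below $-C$, as $C\to\infty$. The sizes of the blocks come from the
implicit function theorem, and we do not estimate them.

We treat the $n_i$ as real parameters and add blocks of smaller and smaller
size. The corresponding method for central configurations with small masses
is due to Xia~\cite{Xia} and, for clusters, to Moeckel~\cite{Moeckel}. The
point here is that a negative eigenvalue allows two small blocks to sit
unusually close together, and that a still smaller block placed between them
then has a more negative eigenvalue.

Section~\ref{sec:defn} contains the equations and the formula for $\Delta_L$.
The inductive step and the proof of Theorem~\ref{thm:main} are in
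section~\ref{sec:light}. The first negative eigenvalue is produced in
section~\ref{sec:ex}.

\section{Basic notions}\label{sec:defn}

The isotropy representation of $M$ is the sum of the modules
$\mathfrak m_{ij}=\mathrm{Hom}(\mathbf C^{n_i},\mathbf C^{n_j})$ for $i<j$.
They are irreducible, non-trivial and pairwise inequivalent. An invariant
metric is thus given by positive numbers $x_{ij}=x_{ji}$, and equals
$-x_{ij}\mathrm{Tr}(XY)$ on $\mathfrak m_{ij}$. Put
\[ f(a;b,c)=\frac{a^2-(b-c)^2}{bc}. \]
The Ricci endomorphism acts on $\mathfrak m_{ij}$ by a scalar $r_{ij}$, where
(see \cite{Arv,WZ})
\begin{equation}\label{eq:ricci}
 2r_{ij}x_{ij}=2(n_i+n_j)+\sum_{l\ne i,j}n_l\,f(x_{ij};x_{il},x_{jl}).
\end{equation}
We normalise the Einstein constant to be $\lambda=1/2$, so the Einstein
equations are
\begin{equation}\label{eq:einstein}
 x_{ij}=2(n_i+n_j)+\sum_{l\ne i,j}n_l\,f(x_{ij};x_{il},x_{jl}).
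\end{equation}
These formulae make sense for real \emph{weights} $n_i\geqslant0$. By a
solution we always mean one with all $x_{ij}>0$. Multiplying all the $n_i$ and
$x_{ij}$ by the same positive number preserves (\ref{eq:einstein}). Hence a
solution with positive rational weights gives an Einstein metric on a flag
manifold.

An invariant symmetric $2$-tensor $h$ equals $\xi_{ij}g$ on $\mathfrak m_{ij}$
for some numbers $\xi_{ij}$. The next lemma is a special case of the formula
in~\cite{LW}.

\begin{lem}\label{lem:lich}
For an invariant metric on $M$,
\begin{equation}\label{eq:lich}
 (\Delta_L\xi)_{ij}=\sum_{l\ne i,j}n_l\,
 \frac{2x_{ij}^2\xi_{ij}+(x_{jl}^2-x_{ij}^2-x_{il}^2)\xi_{il}
 +(x_{il}^2-x_{ij}^2-x_{jl}^2)\xi_{jl}}{x_{ij}x_{il}x_{jl}}.
\end{equation}
An invariant eigentensor with non-zero eigenvalue is transverse and
traceless.
\end{lem}
\begin{proof}
An invariant tensor $h$ has constant trace. It has zero divergence because
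$M$ has no non-zero invariant $1$-forms. The derivative of the Ricci tensor in
the direction $h$ is therefore $\frac12\Delta_Lh$, by
\cite[Theorem 1.174]{Besse}. Differentiating (\ref{eq:ricci}) in the direction
$\dot x_{ij}=\xi_{ij}x_{ij}$ and dividing by $x_{ij}$ gives (\ref{eq:lich}).
Since $\Delta_Lg=0$, an eigentensor with non-zero eigenvalue is orthogonal to
$g$, so its trace vanishes.
\end{proof}

We use (\ref{eq:lich}) to define a matrix $\Delta_L$ for all real weights
$n_i\geqslant0$. It is unchanged when the $n_i$ and $x_{ij}$ are rescaled
together.

The equations are variational. Consider the symmetric function
\begin{equation}\label{eq:tau}
 \tau(a,b,c)=\frac{2ab+2bc+2ca-a^2-b^2-c^2}{abc}
 =\frac2b+\frac2c-\frac a{bc}-\frac{(b-c)^2}{abc},
\end{equation}
which satisfies $a^2\partial_a\tau=-f(a;b,c)$, and set
\[ W(x)=\sum_{i<j}n_in_j\Big(\log x_{ij}+\frac{2(n_i+n_j)}{x_{ij}}\Big)
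 +\sum_{i<j<l}n_in_jn_l\,\tau(x_{ij},x_{il},x_{jl}). \]
Then $\partial W/\partial\log x_{ij}=n_in_j(1-2r_{ij})$. For positive weights,
the solutions of (\ref{eq:einstein}) are the critical points of $W$.

Now let $x$ be a solution with positive weights on an index set $I$, and
adjoin an index $0$ of weight zero. The old equations do not change. The new
ones say that $z_i=x_{0i}$ is a critical point of
\[ P_x(z)=\sum_{i}n_i\Big(\log z_i+\frac{2n_i}{z_i}\Big)
 +\sum_{i<j}n_in_j\,\tau(x_{ij},z_i,z_j). \]
We call such a $z$ a \emph{probe} for $x$. Give $\mathbf R^I$ the inner product
with $|\zeta|^2=\sum n_i\zeta_i^2$. Let $H$ be the self-adjoint operator
representing the Hessian of $P_x$ at $z$ in the coordinates $\log z_i$.
Differentiating $\partial P_x/\partial\log z_i=n_i(1-2r_{0i})$ gives
\begin{equation}\label{eq:H}
 ((1-H)\zeta)_i=\sum_{j\ne i}n_j\,
 \frac{2z_i^2\zeta_i+(x_{ij}^2-z_i^2-z_j^2)\zeta_j}{x_{ij}z_iz_j}.
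\end{equation}
So $1-H$ is the diagonal block of $\Delta_L$ belonging to the variables
$\xi_{0i}$.

We will work with $I=\{\pm1,\dots,\pm k\}$ and the involution $i\mapsto-i$.
We call data \emph{even} if they are preserved by the involution, and
\emph{odd} if they change sign. An invariant function which is critical
at an even point with respect to even variations is critical there with
respect to all variations.

\begin{defn}\label{def:adm}
A triple $(n,x,z)$, consisting of even positive weights, an even solution and
an even probe, is \emph{admissible} if
\begin{enumerate}
\item the Hessian of $W$ at $x$ is non-degenerate on even variations,
\item $H$ is invertible on even vectors,
\item the largest eigenvalue $\kappa$ of $H$ is simple, has an odd eigenvector,
and satisfies $\kappa>1$.
\end{enumerate}
We write $K\subset(1,\infty)$ for the set of numbers $\kappa$ which arise from
admissible triples, for all $k$.
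\end{defn}

\section{Small blocks and instability}\label{sec:light}

For $\kappa>1$ put $q=1/\kappa$ and $\sigma=\sqrt{1-q}$. The polynomial
\begin{equation}\label{eq:quad}
 T^2-(3+q)T+4q
\end{equation}
is negative at $2$ and positive at $0$ and $3$. It has roots $w\in(0,2)$ and
$\rho\in(2,3)$, with $1/w=\kappa\rho/4$. Let $\Psi(\kappa)$ be the larger
eigenvalue of
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}
 \kappa(1-\rho)&-\kappa\rho\sigma/\sqrt2\\
 -\kappa\rho\sigma/\sqrt2&1+\kappa(\rho^2/4-1)
 \end{pmatrix}.
\end{equation}
The diagonal entries have opposite signs, so the other eigenvalue is
negative.

\begin{lem}\label{lem:psi}
The function $\Psi$ is continuous and $\Psi(\kappa)>\kappa$ for all
$\kappa>1$. Moreover $\Psi(\kappa)\to1$ as $\kappa\to1$, and
$\liminf_{\kappa\to\infty}\Psi(\kappa)/\kappa\geqslant5/4$.
\end{lem}
\begin{proof}
Continuity is clear, and $\Psi(\kappa)$ is at least the lower right entry of
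(\ref{eq:matrix}). Using $q=\rho(3-\rho)/(4-\rho)$ we get
\[ \Psi(\kappa)-\kappa\geqslant\frac\kappa4(\rho^2+4q-8)
 =\frac{\kappa(\rho-2)(16-2\rho-\rho^2)}{4(4-\rho)}>0. \]
As $\kappa\to1$ the matrix tends to $\mathrm{diag}(-1,1)$. As $\kappa\to\infty$
we have $\rho\to3$, which gives the last claim.
\end{proof}

The following is the inductive step.

\begin{prop}\label{prop:step}
Let $(n,x,z)$ be an admissible triple with largest eigenvalue $\kappa$. For all
small $t>0$ there is an admissible triple with two more indices, each of weight
$t^2$, whose largest eigenvalue tends to $\Psi(\kappa)$ as $t\to0$.
\end{prop}
\begin{proof}
Call the new indices $+$ and $-$, and let the involution exchange them. Let
$\phi$ be an odd unit vector with $H\phi=\kappa\phi$. In this proof $O(t)$
stands for $t$ times a function which is analytic in $t$, near $t=0$, and in
all the other variables.

We first construct the new solution. Parametrise the even variables by
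\[ \tilde x_{ij}=x_{ij}e^{t^2\xi_{ij}},\qquad
 \tilde x_{\pm,i}=z_i^\pm=z_ie^{ts_{\pm i}},\qquad \tilde x_{+,-}=t^2v, \]
where $\xi$ is even, $s\in\mathbf R^I$ is arbitrary, and $v>0$. Writing
$\tilde x$ for the collection of the $\tilde x_{ij}$ with $i,j\in I$, the new
functional is
\begin{align*}
 \widetilde W={}&W(\tilde x)+t^2\big(P_{\tilde x}(z^+)+P_{\tilde x}(z^-)\big)
 +t^4\Big(\log(t^2v)+\frac4v\Big)\\
 &+t^4\sum_in_i\Big(\frac2{z_i^+}+\frac2{z_i^-}+\tau(t^2v,z_i^+,z_i^-)\Big).
\end{align*}
By (\ref{eq:tau}),
$\tau(t^2v,z_i^+,z_i^-)=4/z_i-(s_i-s_{-i})^2/v+O(t)$. Since $x$ is critical for
$W$ and $z$ is critical for $P_x$, Taylor expansion gives
$\widetilde W=c(t)+t^4(F+O(t))$. Here $c(t)$ depends only on $t$, and
\[ F(\xi,s,v)=\tfrac12\mathrm{Hess}\,W(\xi,\xi)+\ell(\xi)+\langle Hs,s\rangle
 +\log v+\frac{4-4|s^{\mathrm o}|^2}{v}, \]
where $\ell$ is a linear form and $s^{\mathrm o}$ is the odd part of $s$.

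The part of $F$ involving $\xi$ has a unique critical point, which is
non-degenerate by condition 1. The remaining part is critical at
\[ s=\sigma\phi,\qquad v=4q, \]
because $\kappa=4/v$ and $v=4-4\sigma^2$. Its Hessian there splits into three
blocks. On even vectors $s$ it is $2H$, which is invertible by condition 2. On
odd vectors orthogonal to $\phi$ it is $2(H-\kappa)$, which is invertible by
condition 3. On the plane of $\phi$ and $v$ it has the form
\[ \begin{pmatrix}0&8\sigma/v^2\\ 8\sigma/v^2&*\end{pmatrix}, \]
which is invertible because $\sigma\ne0$. The implicit function theorem now
gives an even solution for small $t>0$, with $s=\sigma\phi+O(t)$ and
$v=4q+O(t)$. It satisfies condition 1.

Next we construct a probe $\tilde z$ for this solution. Use the coordinates
\[ \tilde z_i=z_ie^{ty_i},\qquad \tilde z_\pm=t^2w_\pm, \]
with no symmetry imposed. The function whose critical points are the probes is
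\begin{align*}
 \widetilde P={}&P_{\tilde x}(ze^{ty})+t^2\tau(v,w_+,w_-)\\
 &+t^2\sum_\pm\Big(\log(t^2w_\pm)+\frac2{w_\pm}
 +\sum_in_i\,\tau(t^2w_\pm,z_i^\pm,z_ie^{ty_i})\Big).
\end{align*}
Expanding as before, we get $\widetilde P=c_1(t)+t^2(G+O(t))$, where
\[ G=\tfrac12\langle Hy,y\rangle
 +\sum_\pm\Big(\log w_\pm+\frac{2-|y\mp\sigma\phi|^2}{w_\pm}\Big)
 +\tau(4q,w_+,w_-). \]
In the coordinates $y$ and $\omega_\pm=\log w_\pm$, the squared norm defined
by the new weights is $t^2(|y|^2+\omega_+^2+\omega_-^2)$. The factors $t^2$
cancel. So, along a family of critical points of $\widetilde P$ converging to a
critical point of $G$, the new operator $\widetilde H$ converges to the Hessian
of $G$ with respect to $|y|^2+\omega_+^2+\omega_-^2$.

On the even locus, where $y$ is even and $w_+=w_-=T$, we have
\[ G=\tfrac12\langle Hy,y\rangle-\frac{2|y|^2}{T}
 +2\log T+\frac{2(3+q)}T-\frac{4q}{T^2}. \]
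At $y=0$ the derivative in $T$ is $2/T^3$ times the polynomial
(\ref{eq:quad}). Hence $y=0$, $w_\pm=w$ is a critical point of $G$, where $w$
is the smaller root. The Hessian at this point has three orthogonal blocks.

On vectors $y\perp\phi$ it is $H-4/w=H-\kappa\rho$, which is negative
definite. In the direction $\omega_+=\omega_-$ it is negative, since
(\ref{eq:quad}) has negative derivative at $w$. The remaining plane is odd. It
has the orthonormal basis $y=\phi$ and
$(\omega_+,\omega_-)=(1,-1)/\sqrt2$, in which the Hessian is
\[ \begin{pmatrix}
 \kappa-4/w&-2\sqrt2\,\sigma/w\\
 -2\sqrt2\,\sigma/w&(3+q)/w-\kappa
 \end{pmatrix}. \]
Since $3+q=w+\rho$ and $1/w=\kappa\rho/4$, this is the matrix
(\ref{eq:matrix}).

Thus the Hessian of $G$ has the simple eigenvalue $\Psi(\kappa)>1$, with an odd
eigenvector, and all its other eigenvalues are negative. The critical point
therefore continues to an even probe for small $t>0$. This probe satisfies
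conditions 2 and 3, and its largest eigenvalue tends to $\Psi(\kappa)$.
\end{proof}

The next statement starts the induction. It is proved in
section~\ref{sec:ex}.

\begin{prop}\label{prop:seed}
There is a $\kappa_0>1$ such that every number in $(1,\kappa_0]$ is the largest
eigenvalue of an admissible triple with six indices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\overline K$ be the closure of $K$ in $(1,\infty)$. It contains
$(1,\kappa_0]$, and $\Psi(\overline K)\subset\overline K$ by
Proposition~\ref{prop:step}. By Lemma~\ref{lem:psi} and the intermediate value
theorem, $\overline K$ contains $(1,\Psi^j(\kappa_0)]$ for every $j$. The
increasing sequence $\Psi^j(\kappa_0)$ tends to infinity, since $\Psi$ has no
fixed point. So $K$ is dense in $(1,\infty)$, and we can choose an admissible
triple $(n,x,z)$ with $2(1-\kappa)\in U$.

Adjoin $N$ indices $\alpha$, all fixed by the involution and all of weight
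$\varepsilon$. For $\varepsilon=0$ the equations (\ref{eq:einstein}) have the
even solution
\[ x_{ij},\qquad x_{\alpha i}=z_i,\qquad
 x_{\alpha\beta}=\Big(\sum_in_i/z_i^2\Big)^{-1}. \]
At this solution, the Jacobian of the functions $1-2r$ with respect to the
logarithms of the even variables is block triangular. The first diagonal block
represents the Hessian of $W$ on even variations. Then come $N$ copies of $H$
on even vectors, and finally the number $-1$ for each pair $\alpha\beta$. All
these are invertible. Hence the solution continues to all nearby even weights.

The matrix (\ref{eq:lich}), acting on all variations, is also block triangular
at $\varepsilon=0$. By (\ref{eq:H}), $N$ of its diagonal blocks equal $1-H$. So
for nearby weights it has at least $N$ eigenvalues close to $1-\kappa$. Choose
these weights to be positive and rational, and clear denominators. We obtain an
Einstein metric with $\lambda=1/2$ on a flag manifold. There $\Delta_L$ is
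self-adjoint, so the $N$ eigenvalues are real, and after division by $\lambda$
they lie in $U$. The eigentensors are transverse and traceless by
Lemma~\ref{lem:lich}.
\end{proof}

By the last part of Lemma~\ref{lem:psi}, the sequence $\Psi^j(\kappa_0)$ grows
at least exponentially. Each step adds two indices, so $N+O(\log C)$ blocks
give $N$ eigenvalues below $-C$.

\section{Example}\label{sec:ex}

We now prove Proposition~\ref{prop:seed}. By (\ref{eq:H}),
\begin{equation}\label{eq:form}
 \langle(1-H)\zeta,\zeta\rangle=\sum_{i<j}\frac{2n_in_j}{x_{ij}z_iz_j}
 \Big(z_i^2\zeta_i^2+z_j^2\zeta_j^2+(x_{ij}^2-z_i^2-z_j^2)\zeta_i\zeta_j\Big).
\end{equation}
A summand is a non-negative form exactly when $x_{ij},z_i,z_j$ satisfy the
triangle inequalities. We will find a solution and a probe for which all of
these triangles fail, in the pattern
\begin{equation}\label{eq:violate}
 x_{ij}>z_i+z_j\quad\text{if }ij<0,\qquad
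 x_{ij}<|z_i-z_j|\quad\text{if }ij>0.
\end{equation}

Take the weights $n_{\pm3}=1$ and $n_{\pm1}=n_{\pm2}=m$ with $m>0$ small, and
include the probe as the index $0$. Let $J=\{0,\pm1,\pm2\}$, and write
$n_i=m\nu_i$ for $i\in J$. Thus $\nu_0=0$ and the other $\nu_i$ equal $1$. From
now on, until the solution has been constructed, $i,j,l$ range over $J$. There
are twelve even unknowns:
\[ X=x_{-3,3},\qquad u_i=x_{-3,i}=x_{3,-i},\qquad y_{ij}=x_{ij}/m. \]
Put $\delta_i=u_i+u_{-i}-X$ and $p_i=(u_i-u_{-i})/2$. On functions on $J$
define
\[ (L\psi)_i=\sum_{j\ne i}\nu_j\frac{\psi_i-\psi_j}{y_{ij}},\qquad
 (\psi,\psi')=\sum_i\nu_i\psi_i\psi_i'. \]
The operator $L$ is symmetric for this pairing. The equations
(\ref{eq:einstein}) can be written as
\begin{align}
 y_{ij}={}&2(\nu_i+\nu_j)+\sum_{l\ne i,j}\nu_lf(y_{ij};y_{il},y_{jl})
 +\frac1m\sum_\pm f(my_{ij};u_{\pm i},u_{\pm j}),\label{eq:A}\\
 X={}&4+16m-m\sum_i\nu_i\frac{\delta_i(2X+\delta_i)}{u_iu_{-i}},\label{eq:B}\\
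 u_i={}&2+8m+\frac{\delta_i(X+2p_i)}{Xu_{-i}}+2(Lu)_i
 +\sum_{j\ne i}\nu_j\frac{(u_i-u_j)^2-m^2y_{ij}^2}{y_{ij}u_j}.\label{eq:C}
\end{align}

Let $a_0=0$, $a_{\pm1}=\pm2$, $a_{\pm2}=\pm6$ and $y^0_{ij}=|a_i-a_j|$. Then
$f(y^0_{ij};y^0_{il},y^0_{jl})$ is $4$ if $l$ lies between $i$ and $j$, and $0$
otherwise. So $y^0$ solves (\ref{eq:A}) with the last term omitted. Apart from
the index $0$, it is the K\"ahler--Einstein metric on the manifold of full flags
in $\mathbf C^4$. Let $L_0$ be the operator $L$ at $y^0$. Its kernel consists of
the constants. On the two-dimensional space of odd functions, $2L_0$ has the
eigenvalue $1$ with eigenvector $a$, and the eigenvalue $11/6$.

For $m>0$ make the invertible change of variables
\[ y=y^0+m\eta,\quad X=4+16m+m^2\chi,\quad
 \delta=me+m^2\gamma,\quad p=m\theta a+m^2\pi. \]
Here $e,\theta,\chi$ are numbers, $\eta$ is even, $\gamma$ is even with
$(\gamma,1)=0$, and $\pi$ is odd with $(\pi,a)=0$. Write $A=1-\theta^2$. We have
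\begin{align*}
 u_i&=2+8m+\tfrac12m^2\chi+\tfrac12\delta_i+p_i,\\
 \frac{\delta_i(X+2p_i)}{Xu_{-i}}&=\tfrac12\delta_i
 +\tfrac12m^2e\big(\theta a_i-4-\tfrac14e\big)+O(m^3).
\end{align*}
It follows that (\ref{eq:A}) holds identically to order zero in $m$, while
(\ref{eq:B}) and (\ref{eq:C}) hold identically to order one. Divide the
difference of the two sides by $m$, $m^2$ and $m^2$ respectively. The resulting
system is analytic at $m=0$. Separating the even and odd parts of (\ref{eq:C}),
at $m=0$ it reads
\begin{align}
 \eta_{ij}&=\tfrac12A(y^0_{ij})^2+\sum_{l\ne i,j}\nu_l\,
 df(\eta_{ij};\eta_{il},\eta_{jl}),\label{eq:A0}\\
 \chi&=-8e,\label{eq:B0}\\
 (L_0\gamma)_i&=\tfrac12\chi+2e+\tfrac18e^2+\tfrac12A\sum_j\nu_jy^0_{ij},
 \label{eq:even}\\
 (1-2L_0)\pi&=\theta\big(\tfrac12ea+2L'a\big).\label{eq:odd}
\end{align}
Here $df$ is the differential of $f$ at $(y^0_{ij};y^0_{il},y^0_{jl})$, and $L'$
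is the derivative of $L$ at $y^0$ in the direction $\eta$.

We first solve the linear system (\ref{eq:A0}). For $i<j<l$ set
$d_{ijl}=\eta_{il}-\eta_{ij}-\eta_{jl}$. Suppose that the corresponding
triangle in $y^0$ has sides $b$, $c$ and $b+c$. Then
$df=2(b+c)d_{ijl}/(bc)$ in the equation of the long side, and
$df=-2b\,d_{ijl}/(c(b+c))$ in the equation of the side $b$. With
$d=d_{-1,1,2}$ and $d'=d_{-2,1,2}$, the equations not involving the probe are
\begin{align*}
 \eta_{-1,1}&=8A-\tfrac12d,&\eta_{1,2}&=8A-\tfrac14d-\tfrac1{12}d',\\
 \eta_{-1,2}&=32A+d-\tfrac13d',&\eta_{-2,2}&=72A+\tfrac32d'.
\end{align*}
They give $3d-d'=-64A$ and $11d'-9d=-384A$. The unique solution has
$d=-\frac{136}3A$, $d'=-72A$ and
\[ (\eta_{-1,1},\eta_{1,2},\eta_{-1,2},\eta_{-2,2})
 =\big(\tfrac{92}3,\tfrac{76}3,\tfrac{32}3,-36\big)A. \]
The two equations for the probe are
\begin{align*}
 \eta_{0,1}&=2A-\tfrac12d_{-1,0,1}-\tfrac1{12}d_{-1,0,2}-\tfrac16d_{0,1,2},\\
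 \eta_{0,2}&=18A-\tfrac16d_{-2,0,2}-\tfrac34d_{-1,0,2}+\tfrac32d_{0,1,2}.
\end{align*}
They reduce to $3\eta_{0,1}-\eta_{0,2}=120A$ and
$19\eta_{0,2}-9\eta_{0,1}=264A$. Hence $\eta_{0,1}=53A$, $\eta_{0,2}=39A$, and
\begin{equation}\label{eq:defects}
 (d_{-1,0,1},d_{-1,0,2},d_{-2,0,2},d_{0,1,2})
 =-\big(\tfrac{226}3,\tfrac{244}3,114,\tfrac{118}3\big)A.
\end{equation}

Now pair (\ref{eq:even}) with $1$ and (\ref{eq:odd}) with $a$. We have
\[ \sum_{i,j}\nu_i\nu_jy^0_{ij}=80,\qquad (a,a)=80,\qquad
 (L'a,a)=-\sum_{i<j}\nu_i\nu_j\eta_{ij}=-\tfrac{200}3A. \]
Using (\ref{eq:B0}), we obtain
\[ \tfrac18e^2-2e+10A=0,\qquad \theta\,(3e-10A)=0. \]
For $\theta\ne0$ this is equivalent to $e=10A/3$ and $A(5A+12)=0$. The root
$A=0$ gives the K\"ahler--Einstein metric. We take the other root,
\[ A=-\tfrac{12}5,\qquad e=-8,\qquad \theta=\sqrt{17/5}>1, \]
which is a non-degenerate solution of these two equations in $(e,\theta)$. The
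remaining components of (\ref{eq:even}) and (\ref{eq:odd}) are invertible linear
equations for $\gamma$ and $\pi$, by the properties of $L_0$ listed above. So the
whole system at $m=0$ has a solution with invertible Jacobian, and this solution
continues analytically to small $m>0$.

For such $m$ the Jacobian of the original twelve equations is invertible. It is
block triangular, because the probe does not enter the equations for $x$. This
proves conditions 1 and 2 of Definition~\ref{def:adm}.

We next check (\ref{eq:violate}) for small $m$. For pairs in $\{\pm1,\pm2\}$ it
follows from (\ref{eq:defects}), whose entries are positive since $A<0$. For the
pair $\{-3,3\}$ it follows from $2u_0-X=\delta_0=-8m+O(m^2)$. For the mixed
pairs it follows from $\theta>1$ and
\[ x_{-3,j}-z_{-3}=m\theta a_j+O(m^2),\qquad z_j=m|a_j|+O(m^2). \]

Now let $i,j$ range over $\{\pm1,\pm2,\pm3\}$ again, and put
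$\hat\zeta_i=\mathrm{sign}(i)z_i\zeta_i$. Then (\ref{eq:form}) becomes
\begin{equation}\label{eq:form2}
 \langle(1-H)\zeta,\zeta\rangle=\sum_{i<j}c_{ij}
 \Big((\hat\zeta_i-\hat\zeta_j)^2-b_{ij}\hat\zeta_i\hat\zeta_j\Big),
\end{equation}
where
\[ c_{ij}=\frac{2n_in_j}{x_{ij}z_iz_j},\qquad
 b_{ij}=\frac{|x_{ij}^2-z_i^2-z_j^2|}{z_iz_j}-2. \]
By (\ref{eq:violate}) all the $b_{ij}$ are positive. Taking $\hat\zeta=1$ shows
that the largest eigenvalue $\kappa(m)$ of $H$ exceeds $1$. In the coordinates
$\hat\zeta$ all off-diagonal entries of $H$ are positive. By the
Perron--Frobenius theorem $\kappa(m)$ is simple, with an eigenvector for which
$\hat\zeta$ is positive. This $\hat\zeta$ must be even, so $\zeta$ is odd. Hence
the triple is admissible.

Finally we show that $\kappa(m)\to1$ as $m\to0$. Up to factors bounded above and
below, the coefficient of $\hat\zeta_i^2$ in $|\zeta|^2$ is $1/m$ if
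$|i|\leqslant2$, and $1$ if $|i|=3$. There are three kinds of terms in
(\ref{eq:form2}).
\begin{itemize}
\item If $|i|,|j|\leqslant2$, then $c_{ij}=O(1/m)$ and $b_{ij}=O(m)$.
\item If $|i|=|j|=3$, then $c_{ij}=O(1)$ and $b_{ij}=O(m)$.
\item If $|i|=3$ and $|j|\leqslant2$, then $c_{ij}$ and $b_{ij}$ are bounded.
Completing the square in $\hat\zeta_i$ bounds the term below by
$-C\hat\zeta_j^2$.
\end{itemize}
In each case the term is at least $-Cm|\zeta|^2$, for a constant $C$ independent
of $m$. Therefore $1<\kappa(m)\leqslant1+O(m)$. Since $\kappa(m)$ is continuous
in $m$, its values contain an interval $(1,\kappa_0]$. This proves
Proposition~\ref{prop:seed}.

\end{document}
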